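\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\title[Calder\'on--Zygmund estimates and asymptotic linearity]{A short proof that Calder\'on--Zygmund estimates force asymptotic linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A:\R^2\to\R^2$ be continuous and of linear growth, and let $A(tv)/t$ converge to $H(v)$, uniformly for $|v|=1$. Schikorra and Vincent proved that
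\[
\div(A(\nabla u))=\div(F)
\]
admits Calder\'on--Zygmund estimates for every $p\in(1,\infty)$ exactly when $H$ is linear and $H(v)\cdot v\neq0$ for $v\neq0$. We give a short proof in which one convexity inequality replaces their laminate constructions. It works in every dimension $n\geq2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B^n$ be the open unit ball of $\R^n$, $n\ge2$, and consider the Dirichlet problem
\begin{equation}\label{eq:pde}
\begin{cases}
\div(A(\nabla u))=\div(F)\quad&\text{in }\B^n,\\
u=0&\text{on }\partial\B^n,
\end{cases}
\end{equation}
where the equation holds in the sense of distributions. For linear elliptic $A$, the $L^p$-norm of $F$ controls that of $\nabla u$ whenever $1<p<\infty$. This remains true for variable coefficients of class $VMO$ \cite{DiFazio,IS98}, but not for general bounded measurable ones \cite{Meyers}.

For nonlinear $A$ of linear growth, the behavior at infinity is decisive. Bul\'i\v{c}ek, Diening and Schwarzacher \cite{BDS} obtained estimates for all $p$ when $A$ is asymptotically linear. Johansson \cite{Johansson} and Vincent \cite{Vincent} showed that, without this assumption, regularity, uniqueness and a priori estimates can break down below $p=2$; see \cite{CT,Schikorra} for the $p$-Laplacian. The following characterization was proved for $n=2$ by Schikorra and Vincent \cite[Theorem 1.1]{SV}. Our purpose is to give a simpler proof.

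\begin{theorem}\label{th:main}
Let $n\geq2$, and let $A:\R^n\to\R^n$ be continuous with
\begin{equation}\label{eq:growth}
|A(v)|\le L|v|\qquad\text{for all }v\in\R^n
\end{equation}
for some $L>0$. Assume that, for some $H:\Sph^{n-1}\to\R^n$,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\ \sup_{v\in\Sph^{n-1}}\left|\frac{A(tv)}{t}-H(v)\right|=0,
\end{equation}
and extend $H$ to $\R^n$ by $H(tv):=tH(v)$ for $t\geq0$. Then the following are equivalent.
\begin{enumerate}
\item For each $p\in(1,\infty)$ there is $C=C(A,p)>0$ such that
\begin{equation}\label{eq:CZ}
\int_{\B^n}|\nabla u|^p\le C\left(1+\int_{\B^n}|F|^p\right)
\end{equation}
for all $u\in W^{1,p}_0(\B^n)$ and $F\in L^p(\B^n,\R^n)$ satisfying \eqref{eq:pde}.
\item $H$ is linear, and $H(v)\cdot v\neq0$ for all $v\neq0$.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(1)$ is a standard perturbation argument, the same as in \cite{SV}. The converse comes from a criterion for the failure of \eqref{eq:CZ}. To state it, define a quadratic form and a cone in $\R^n\times\R^n$ by
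\[
Q(a,b):=a\cdot b,\qquad
\Gamma:=\Big\{(v,w):\ v\neq0,\ \lim_{t\to\infty}\frac{A(tv)}{t}=w\Big\}.
\]
We say that \eqref{eq:CZ} \emph{fails at $p$} if, for every $C>0$, it is violated by some Lipschitz $u$ and bounded $F$ satisfying \eqref{eq:pde}.

\begin{theorem}\label{th:failure}
Let $n\geq2$, and let $A:\R^n\to\R^n$ be continuous and satisfy \eqref{eq:growth}.
\begin{enumerate}
\item[(a)] If $Q(G)=0$ for some $G\in\Gamma$, then \eqref{eq:CZ} fails at every $p\in(1,\infty)$.
\item[(b)] If there are $G_1,\dots,G_m\in\Gamma$ with
\[
Q(G_i)>0\quad\text{for all }i\qquad\text{and}\qquad Q(G_1+\dots+G_m)<0,
\]
then there is $p_0>1$ such that \eqref{eq:CZ} fails at every $p\in(1,p_0)$.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem 1.2]{SV}. Part (b) contains \cite[Theorem 1.3]{SV}, as the next example shows.

\begin{example}[The three rays of \cite{SV}]
Condition 1 of \cite{SV} asks for three pairs $(v_i,w_i)\in\Gamma$ with $v_i\cdot w_i>0$, $v_1+v_2+v_3=0$ and $w_1+w_2+\beta w_3=0$, where $0<\beta<1$. For $\beta<s<1$, the form $Q$ is negative at
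\[
(v_1,w_1)+(v_2,w_2)+s(v_3,w_3)=\big((s-1)v_3,\,(s-\beta)w_3\big),
\]
so (b) applies.
\end{example}

The proof in \cite{SV} first shows that a nonlinear, non-degenerate $H$ admits three such rays, up to sign and after a skew-symmetric map is added. It then builds a staircase laminate on these rays with the help of the implicit function theorem, realizes the laminate by piecewise affine maps, and estimates the errors. A separate laminate handles the degenerate case.

We instead assume \eqref{eq:CZ} and consider the least possible deficit in it, as a function $U$ of the mean gradient and the mean flux. This function is $p$-homogeneous and satisfies one convexity inequality, \eqref{eq:key} below. Parts (a) and (b) both follow from that inequality, and the splittings needed are supplied by the intermediate value theorem. Since (b) allows arbitrary finite sums, the linearity of $H$ then takes only a few lines.

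Passing from an inequality to such an extremal function is Burkholder's method \cite{Burkholder}. Kirchheim and Kristensen \cite{KK}, and then Faraco and Guerra \cite{FG}, used this approach for Ornstein's $L^1$ non-inequalities, cases of which had been obtained with laminates in \cite{CFM}. A lower bound on the degree of a homogeneous rank-one convex function in terms of its behavior on a cone appears, for particular cones of $2\times2$ matrices, in Guerra \cite[Section 3]{Guerra}. The last step of our proof of (b) is a bound of this type. It is the dual counterpart of one step of a staircase laminate in the sense of Faraco \cite{Faraco}, such as the one in \cite{SV}.

\section{Preliminaries}

For $(2)\Rightarrow(1)$, and only there, we use the classical estimate for constant coefficients; see \cite[Chapter 7]{GM} or \cite{DiFazio}.

\begin{proposition}\label{pr:linear}
Let $M\in\R^{n\times n}$ be symmetric and positive or negative definite, and let $1<p<\infty$. There is $K=K(M,p)>0$ such that $\|\nabla u\|_{L^p(\B^n)}\le K\|F\|_{L^p(\B^n)}$ whenever $u\in W^{1,p}_0(\B^n)$ and $F\in L^p(\B^n,\R^n)$ satisfy $\div(M\nabla u)=\div(F)$ in $\B^n$.
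\end{proposition}

Let $\W$ be the vector space of fields $W=(\nabla u,\sigma)$, where $u:\R^n\to\R$ is Lipschitz, $\sigma\in L^\infty(\R^n,\R^n)$ is divergence free in $\R^n$, and both $u$ and $\sigma$ vanish outside $\B^n$. If $W\in\W$ and $B(x_0,r)\subset\B^n$, then the rescaled copy $W((\cdot-x_0)/r)$ also belongs to $\W$. Given a locally bounded Borel function $f:\R^n\times\R^n\to\R$, set
\begin{equation}\label{eq:U}
U(X):=\inf_{W\in\W}\frac1{|\B^n|}\int_{\B^n}f(X+W),\qquad X\in\R^n\times\R^n.
\end{equation}
The choice $W=0$ shows that $U\le f$. We allow the value $-\infty$.

The next lemma is a version of the classical fact that quasiconvex envelopes are rank-one convex \cite[Chapters 5 and 6]{Dacorogna}. We include the usual sawtooth argument.

\begin{lemma}\label{la:convex}
If $Q(Y-Z)=0$ and $0<\lambda<1$, then
\[
U(\lambda Y+(1-\lambda)Z)\le\lambda U(Y)+(1-\lambda)f(Z).
\]
\end{lemma}

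\begin{proof}
Write $X=\lambda Y+(1-\lambda)Z$ and $Y-Z=(a,b)$. Since $a\cdot b=0$ and $n\geq2$, there is a unit vector $\nu$ with $a=|a|\nu$ and $b\cdot\nu=0$. Let $h$ be the $1$-periodic function with $h(s)=\min\{(1-\lambda)s,\lambda(1-s)\}$ on $[0,1]$. For $k\geq2$ define
\begin{align*}
g_k(x)&:=\min\big\{\tfrac1k h(k\,x\cdot\nu),\ (1-|x|)_+\big\},\\
W_k&:=\big(|a|\nabla g_k,\ (\nu\cdot\nabla g_k)\,b-(b\cdot\nabla g_k)\,\nu\big).
\end{align*}
The function $g_k$ is $1$-Lipschitz and vanishes outside $\B^n$. The second component of $W_k$ is divergence free because distributional derivatives commute. So the $W_k$ belong to $\W$ and are uniformly bounded. For $|x|<1-1/k$ we have $W_k=h'(k\,x\cdot\nu)(Y-Z)$. Hence $X+W_k$ equals $Y$ and $Z$, respectively, on disjoint open sets $E_k,E_k'\subset\B^n$ with
\[
|E_k|\to\lambda|\B^n|,\qquad|E_k'|\to(1-\lambda)|\B^n|.
\]

By Vitali's covering theorem, finitely many disjoint balls $B(x_j,r_j)\subset E_k$ cover $E_k$ up to a set of measure at most $1/k$. Fix $W\in\W$ and use $W_k+\sum_jW((\cdot-x_j)/r_j)$ as a competitor for $U(X)$. On each of these balls, the integrand has the same average as $f(Y+W)$ has on $\B^n$. On $E_k'$ it equals $f(Z)$. On the remaining set, whose measure tends to zero, it is bounded independently of $k$. Letting $k\to\infty$, we get
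\[
U(X)\le\frac{\lambda}{|\B^n|}\int_{\B^n}f(Y+W)+(1-\lambda)f(Z).
\]
Now take the infimum over $W$.
\end{proof}

\section{Proof of Theorem \ref{th:failure}}

Suppose that, for some $p\in(1,\infty)$ and $C>0$, the estimate \eqref{eq:CZ} holds for all Lipschitz $u$ and bounded $F$ satisfying \eqref{eq:pde}. In case (a) we derive a contradiction, and in case (b) a lower bound $p\geq p_0>1$.

\medskip\noindent\emph{Step 1: the extremal function.}
Let
\[
f(a,b):=C\limsup_{t\to\infty}\left|\frac{A(ta)}{t}-b\right|^p-|a|^p.
\]
Under \eqref{eq:limit} this is just $C|H(a)-b|^p-|a|^p$. The function $f$ is Borel, locally bounded and positively $p$-homogeneous, and
\begin{equation}\label{eq:negative}
f<0\quad\text{on }\Gamma.
\end{equation}
Define $U$ by \eqref{eq:U}. Since $\W$ is a vector space, $U$ is positively $p$-homogeneous too.

For $W=(\nabla u,\sigma)\in\W$ and $t>0$, the function $tu$ solves \eqref{eq:pde} with $F=A(t\nabla u)-t\sigma$. Dividing \eqref{eq:CZ} by $t^p$ gives
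\[
\int_{\B^n}|\nabla u|^p\le Ct^{-p}+C\int_{\B^n}\left|\frac{A(t\nabla u)}{t}-\sigma\right|^p.
\]
The last integrand is bounded uniformly in $t$ by \eqref{eq:growth}. Letting $t\to\infty$, the reverse Fatou lemma yields $\int_{\B^n}f(W)\geq0$. Thus $U(0)\geq0$.

Applying Lemma \ref{la:convex} to $Y/\lambda$ and $Z/(1-\lambda)$ and using homogeneity, we obtain, for $0<\lambda<1$,
\begin{equation}\label{eq:key}
U(Y+Z)\le\lambda^{1-p}U(Y)+(1-\lambda)^{1-p}f(Z)
\qquad\text{if }Q\big((1-\lambda)Y-\lambda Z\big)=0.
\end{equation}

\medskip\noindent\emph{Step 2: $U\geq0$ where $Q=0$.}
If $Q(Y)=0$, then \eqref{eq:key} applies with $Z=-Y$ and any $\lambda\in(0,1)$:
\[
0\le U(0)\le\lambda^{1-p}U(Y)+(1-\lambda)^{1-p}f(-Y).
\]
Multiplying by $\lambda^{p-1}$ and letting $\lambda\to0$ gives $U(Y)\geq0$. Since $U\le f<0$ on $\Gamma$, the form $Q$ has no zero on $\Gamma$. This proves (a).

\medskip
From now on, let $G_1,\dots,G_m$ be as in (b) and put $X:=G_1+\dots+G_m$.

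\medskip\noindent\emph{Step 3: $U(X)>0$.}
Whenever $Q(Y)<0<Q(Z)$, the function $\lambda\mapsto Q((1-\lambda)Y-\lambda Z)$ is negative at $0$ and positive at $1$. So \eqref{eq:key} applies with some $\lambda=\lambda(Y,Z)\in(0,1)$ that depends only on $Y$ and $Z$.

Since $Q(X)<0<Q(G_1)$, there is $s>0$ with $Q(X+sG_1)=0$. By Step 2 and \eqref{eq:key} with $\lambda=\lambda(X,sG_1)$,
\[
0\le U(X+sG_1)\le\lambda^{1-p}U(X)+(1-\lambda)^{1-p}s^pf(G_1).
\]
The last term is negative by \eqref{eq:negative}. Hence $0<U(X)\le f(X)<\infty$.

\medskip\noindent\emph{Step 4: the bound on $p$.}
For $R>0$ consider the points
\[
Y_0:=RX,\qquad Y_i:=Y_{i-1}+G_i\quad(i=1,\dots,m),
\]
which end at $Y_m=(R+1)X$. As $Q(Y_i)=R^2Q(X)+O(R)$, we can fix $R$ so large that $Q(Y_i)<0$ for all $i$. With $\lambda_i:=\lambda(Y_{i-1},G_i)$, it follows from \eqref{eq:key} and \eqref{eq:negative} that
\[
U(Y_i)\le\lambda_i^{1-p}\,U(Y_{i-1}),\qquad i=1,\dots,m.
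\]
Put $\kappa:=\lambda_1\cdots\lambda_m\in(0,1)$. Chaining these inequalities and using homogeneity,
\[
(R+1)^p\,U(X)\le\kappa^{1-p}R^p\,U(X).
\]
By Step 3 we may cancel $U(X)$. Therefore $1+1/R\le(1+1/R)^p\le\kappa^{1-p}$, and so
\[
p\geq p_0:=1+\frac{\log(1+1/R)}{\log(1/\kappa)}>1.
\]
The numbers $R$ and $\kappa$ were chosen in terms of $G_1,\dots,G_m$ alone, so $p_0$ depends on neither $p$ nor $C$. This proves (b).\qed

\section{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
By \eqref{eq:limit}, $H$ is continuous and $(v,H(v))\in\Gamma$ for all $v\neq0$. Theorem~\ref{th:failure}(a) shows that $H(v)\cdot v\neq0$ on the connected set $\R^n\setminus\{0\}$. Replacing $(A,F)$ by $(-A,-F)$ if necessary, we may assume that $H(v)\cdot v>0$ there. Theorem~\ref{th:failure}(b) then gives
\begin{equation}\label{eq:sums}
\Big(\sum_{i=1}^m v_i\Big)\cdot\Big(\sum_{i=1}^m H(v_i)\Big)\geq0
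\qquad\text{for all }m\geq1\text{ and }v_1,\dots,v_m\in\R^n.
\end{equation}
Zero vectors are allowed here, since they contribute to neither sum.

Let $v_1+v_2+v_3=0$ and put $z:=H(v_1)+H(v_2)+H(v_3)$. For $t>0$, apply \eqref{eq:sums} with the fourth vector $v_4=-tz$:
\[
-tz\cdot\big(z+tH(-z)\big)\geq0.
\]
Dividing by $t$ and letting $t\to0$, we find $z=0$. The case $v_3=0$ shows that $H$ is odd, and the general case then reads $H(v_1+v_2)=H(v_1)+H(v_2)$. Being also positively $1$-homogeneous, $H$ is linear.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
The symmetric part $M$ of $H$ is definite. Fix $p\in(1,\infty)$ and let $K$ be the constant of Proposition~\ref{pr:linear}. By \eqref{eq:growth} and \eqref{eq:limit}, there is $c=c(A,p)$ such that
\[
|A(v)-Hv|\le\frac{|v|}{2K}+c\qquad\text{for all }v\in\R^n.
\]
Let $u\in W^{1,p}_0(\B^n)$ and $F\in L^p(\B^n,\R^n)$ satisfy \eqref{eq:pde}. The skew-symmetric part of $H$ does not contribute to $\div(H\nabla u)$, so
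\[
\div(M\nabla u)=\div\big(F+H\nabla u-A(\nabla u)\big).
\]
Proposition~\ref{pr:linear} gives
\[
\|\nabla u\|_{L^p(\B^n)}\le K\|F\|_{L^p(\B^n)}+\tfrac12\|\nabla u\|_{L^p(\B^n)}+Kc\,|\B^n|^{1/p}.
\]
The middle term is finite, and subtracting it yields \eqref{eq:CZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS}
M.~Bul\'i\v{c}ek, L.~Diening, and S.~Schwarzacher.
Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems.
\emph{Anal. PDE}, 9(5):1115--1151, 2016.

\bibitem{Burkholder}
D.~L. Burkholder.
Boundary value problems and sharp inequalities for martingale transforms.
\emph{Ann. Probab.}, 12:647--702, 1984.

\bibitem{CT}
M.~Colombo and R.~Tione.
Non-classical solutions of the $p$-Laplace equation.
\emph{J. Eur. Math. Soc.}, published online 2024, doi:10.4171/JEMS/1462.

\bibitem{CFM}
S.~Conti, D.~Faraco, and F.~Maggi.
A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions.
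\emph{Arch. Ration. Mech. Anal.}, 175:287--300, 2005.

\bibitem{Dacorogna}
B.~Dacorogna.
\emph{Direct Methods in the Calculus of Variations}.
Springer, second edition, 2008.

\bibitem{DiFazio}
G.~Di~Fazio.
$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients.
\emph{Boll. Un. Mat. Ital. A (7)}, 10:409--420, 1996.

\bibitem{Faraco}
D.~Faraco.
Milton's conjecture on the regularity of solutions to isotropic equations.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20:889--909, 2003.

\bibitem{FG}
D.~Faraco and A.~Guerra.
Remarks on Ornstein's non-inequality in $\R^{2\times2}$.
arXiv:2006.09060, 2020.

\bibitem{GM}
M.~Giaquinta and L.~Martinazzi.
\emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}.
Edizioni della Normale, second edition, 2012.

\bibitem{Guerra}
A.~Guerra.
Extremal rank-one convex integrands and a conjecture of \v{S}ver\'ak.
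arXiv:1812.06689, 2018.

\bibitem{IS98}
T.~Iwaniec and C.~Sbordone.
Riesz transforms and elliptic PDEs with VMO coefficients.
\emph{J. Anal. Math.}, 74:183--212, 1998.

\bibitem{Johansson}
C.~J.~P. Johansson.
Wild solutions to scalar Euler--Lagrange equations.
\emph{Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem{KK}
B.~Kirchheim and J.~Kristensen.
On rank one convex functions that are homogeneous of degree one.
\emph{Arch. Ration. Mech. Anal.}, 221:527--558, 2016.

\bibitem{Meyers}
N.~G. Meyers.
An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17:189--206, 1963.

\bibitem{Schikorra}
A.~Schikorra.
Failure of $L^r$-Calder\'on--Zygmund estimates for the $p$-Laplace equation for small $r$.
arXiv:2408.03546, 2024.

\bibitem{SV}
A.~Schikorra and A.~Vincent.
Calder\'on--Zygmund estimates and their failure for PDE with linear growth.
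arXiv:2611.15636, 2026.

\bibitem{Vincent}
A.~Vincent.
Non-uniqueness and failure of Calder\'on--Zygmund estimates below the critical exponent for non-monotone PDE with linear growth.
arXiv:2510.20024, 2025.

\end{thebibliography}

\end{document}
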